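\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\U{\mathcal{U}}
\def\cc{\mathfrak{c}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\ua{\mathord{\uparrow}}
\def\da{\mathord{\downarrow}}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\renewcommand{\labelenumi}{$(\roman{enumi})$}
\numberwithin{equation}{section}

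\begin{document}

\title{\sc Vector lattices determined by their ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we extend the representation of Artinian and Noetherian vector lattices due to Kandi\'c, Roelands, and Wortel to all vector lattices with a paracompact Hausdorff space of values, and we study when a vector lattice is determined by its lattice of ideals. Every such vector lattice is shown to be prime Artinian. Among uniformly complete vector lattices, Archimedean or not, they are precisely the spaces $\Lex(X)$ with $X$ a reverse well-founded forest. Furthermore, if a vector lattice has countably many principal ideals, then exactly $1$, $2^{\aleph_0}$, or $2^{2^{\aleph_0}}$ nonisomorphic vector lattices share its lattice of ideals, and we characterize each of the three cases.
\end{abstract}

\section{Introduction}

Much of the structure of a vector lattice is visible in its lattice of order ideals. Hausner and Wendel \cite{HW} used the chain of ideals of a totally ordered vector space to represent it by lexicographically ordered functions, and Conrad, Harvey, and Holland \cite{CHH} obtained such an embedding for every abelian lattice-ordered group. The question of which lattices occur as lattices of ideals was studied in \cite{IMM}, \cite{Wehrung}, and \cite{PW}. Recently, Kandi\'c, Roelands, and Wortel proved that the Artinian vector lattices are the spaces $\Lex(X)$ for reverse well-founded forests $X$ of finite width, and that the Noetherian ones are the sublattices between $\Lex(X)$ and $\R^X_{\lex}$ for well-founded forests of finite width, see \cite[Theorems~5.5 and~6.10]{KRW}. They also showed that an Archimedean uniformly complete vector lattice is prime Artinian exactly when it is a space $c_{00}(\Omega)$, see \cite[Theorem~7.2]{KRW}. In each case the forest can be read off from the ideals. In particular, an Artinian vector lattice is determined up to isomorphism by its lattice of ideals.

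This paper investigates how far these results extend. The values of a vector lattice $E$ form a forest $X$ with a natural topology, which is discrete in all the cases treated in \cite{KRW}. We let $\Lex(X)$ consist of the locally constant functions with compact support. The main representation result is Theorem~\ref{T:representation}: whenever $X$ is paracompact and Hausdorff, $E$ lies between $\Lex(X)$ and $\R^X_{\lex}$, and it equals $\Lex(X)$ if it is prime Artinian. From this we obtain Theorem~\ref{T:uc}, which describes all uniformly complete prime Artinian and prime Noetherian vector lattices. The representations in \cite{KRW} are its special cases for forests of finite width and for antichains.

We then turn to uniqueness. Let $\nu(E)$ be the number of isomorphism classes of vector lattices whose lattice of ideals is isomorphic to that of $E$. Theorem~\ref{T:necessary} states, with no assumption on $E$, that $\nu(E)=1$ forces $E$ to be prime Artinian. By Theorem~\ref{T:rigid} the converse holds if $X$ is paracompact and Hausdorff, and also if $E$ is uniformly complete. The Noetherian case is at the opposite extreme, since by Theorem~\ref{T:Noetherian} every infinite-dimensional Noetherian vector lattice has $\nu(E)=2^{2^{|X|}}$. For vector lattices with countably many principal ideals the problem is solved completely in Theorem~\ref{T:trichotomy}. Writing $\cc:=2^{\aleph_0}$, it states that
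\[
\nu(E)=\begin{cases}
1 & \text{if $E$ is prime Artinian and $X$ is Hausdorff,}\\
\cc & \text{if $E$ is prime Artinian and $X$ is not Hausdorff,}\\
2^{\cc} & \text{if $E$ is not prime Artinian.}
\end{cases}
\]
We do not obtain a characterization of $\nu(E)=1$ for arbitrary vector lattices. Two examples show that paracompactness cannot be omitted from our sufficient condition and yet is not necessary. We do not know whether the Hausdorff property is necessary in general.

Several ingredients come from the theory of lattice-ordered groups. A discrete space of values means that $E$ is finite-valued in the sense of Conrad, and in that case the representation is essentially contained in \cite{CHH}, \cite{Conrad65}, and \cite{ABC}. Our embedding uses the method of Banaschewski \cite{Banaschewski}. The Hausdorff property is a topological form of the pairwise splitting property of Mart\'inez \cite{Martinez}. The corresponding lattices of ideals were characterized by Iberkleid, Mart\'inez, and McGovern \cite{IMM}, and Proposition~\ref{P:Boolean} is a variant of their existence result. To our knowledge, the results on $\nu(E)$ are new.

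The paper is organized as follows. Section~2 contains preliminaries on values and $a$-subspaces. In Section~3 we introduce $\Lex(X)$ for topological forests, and in Section~4 we prove the representation theorems. Section~5 concerns vector lattices that are determined by their ideals. The trichotomy is proved in Section~6, and the two examples are given in Section~7.

\section{Preliminaries}

\subsection{Prime ideals and values}

Throughout, $E$ is a real vector lattice, not necessarily Archimedean, and sublattices are linear subspaces. We write $I_u$ for the ideal generated by $u$ and $\Id(E)$ for the distributive lattice of all ideals. The principal ideals are the compact elements of $\Id(E)$, and $\Id(E)$ and the poset of principal ideals determine each other.

A proper ideal $P$ is \emph{prime} if $E/P$ is totally ordered. Equivalently, $P$ contains one of any two disjoint vectors, or $P$ is not the intersection of two strictly larger ideals. The proper ideals containing a prime ideal are prime and form a chain, and the intersection of a nonempty chain of prime ideals is prime. For $e>0$, the map $P\mapsto P\cap I_e$ is an order isomorphism from the prime ideals omitting $e$ onto the prime ideals of $I_e$. We call $E$ \emph{Artinian} (\emph{Noetherian}) if it has no strictly decreasing (increasing) sequence of ideals, and \emph{prime Artinian} (\emph{prime Noetherian}) if it has no such sequence of prime ideals.

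A \emph{value} of $u\in E$ is an ideal that is maximal among those omitting $u$. Every ideal omitting $u$ lies in a value of $u$, so identities and inequalities in $E$ may be checked modulo all values. A value $Q$ of $u$ is prime, $Q^*:=Q+I_u$ is the smallest ideal strictly containing $Q$, and $Q^*/Q\cong\R$. These facts can be found in \cite{LZ} and \cite{Darnel}.

For a subset $A$ of a poset, $\ua A$ and $\da A$ are the upper and lower sets generated by $A$. A poset is a \emph{forest} if every $\da x$ is a chain. It is \emph{well-founded} (\emph{reverse well-founded}) if it has no strictly decreasing (increasing) sequence, and it has \emph{finite width} if its antichains are finite.

We list the values of all vectors of $E$, without repetition, as $(Q_x)_{x\in X}$, and we put $x\le y$ if $Q_y\subseteq Q_x$. Then $X=X(E)$ is a forest. The values of $u$ form the antichain
\[
V(u):=\{x\in X\colon u\in Q_x^*\setminus Q_x\},\qquad\text{and}\qquad \ua V(u)=\{x\in X\colon u\notin Q_x\}.
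\]
Hence $V(u)=V(v)$ if and only if $I_u=I_v$.

\begin{lemma}\label{L:chain}
A vector lattice $E$ is prime Artinian (prime Noetherian) if and only if $X(E)$ is reverse well-founded (well-founded).
\end{lemma}

\begin{proof}
Values are prime. Conversely, if $P'\subsetneq P$ are prime and $u\in P\setminus P'$, then a value $Q\supseteq P'$ of $u$ is comparable with $P$, so $P'\subseteq Q\subsetneq P$. Thus a strictly monotone sequence of prime ideals yields one of values.
\end{proof}

\subsection{The space of values}

Let $e>0$. For $x\in V(e)$ and $u\in Q_x^*$ we denote by $(u/e)(x)$ the real number $\lambda$ with $u-\lambda e\in Q_x$. The maximal ideals of $I_e$ are the ideals $Q_x\cap I_e$ with $x\in V(e)$, so Yosida's theorem, see \cite{Yosida} and \cite{LZ}, takes the following form. The sets $V(e)\cap\ua V(u)$ with $u\in E$ are a base of a compact Hausdorff topology on $V(e)$, the map $u\mapsto u/e$ is a lattice homomorphism from $I_e$ onto a dense sublattice of $C(V(e))$, and
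\begin{equation}\label{E:norm}
\|u/e\|_\infty=\inf\{\lambda>0\colon |u|\le\lambda e\}.
\end{equation}

\begin{definition}
The \emph{space of values} of $E$ is the forest $X(E)$ with the topology generated by the sets $V(u)$ and $\ua V(u)$ for $u\in E$.
\end{definition}

As an ordered topological space, $X(E)$ depends only on $\Id(E)$. Since
\[
V(e)\cap V(u)=\bigcup_{n\in\N}V(e)\cap\ua V\big(|u|\wedge(ne-|u|)^+\big),
\]
it induces the Yosida topology on $V(e)$. So $X(E)$ is covered by the compact open Hausdorff subspaces $V(e)$, although it need not be Hausdorff itself.

\begin{lemma}\label{L:component}
Let $e>0$ and let $K$ be clopen in $V(e)$. Then there is an $e_K\in E_+$ with $e_K\equiv\one_{\ua K}(y)\,e$ modulo $Q_y$ for all $y\in X(E)$. In particular, $V(e_K)=K$.
\end{lemma}

\begin{proof}
Choose $u\in I_e$ with $u/e>1$ on $K$ and $u/e<0$ on $V(e)\setminus K$. Modulo $Q_y$ we have $u>e$ if $y\in\ua K$, we have $u<0$ if $y\in\ua(V(e)\setminus K)$, and $e\equiv0$ otherwise. So we may take $e_K:=u^+\wedge e$.
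\end{proof}

\begin{lemma}\label{L:Hausdorff}
The space $X(E)$ is Hausdorff if and only if $u/e$ has finite range for all $e>0$ and $u\in I_e$. In that case all sets $\ua V(u)$ are clopen.
\end{lemma}

\begin{proof}
For $c\in\R$, the set where $u/e\ne c$ is $V(e)\cap V(u-ce)$. If $X(E)$ is Hausdorff, this set is closed, so the level sets of $u/e$ are open and there are finitely many of them.

Conversely, suppose that the ranges are finite, and let $y\notin\ua V(u)$. Adding $|u|$ to a positive vector with value $Q_y$ gives an $e\ge|u|$ with $y\in V(e)$. The zero set of $u/e$ is an open neighborhood of $y$ that misses $\ua V(u)$. Hence the sets $\ua V(u)$ are clopen, and they separate the points of $X(E)$.
\end{proof}

\subsection{Sublattices with the same ideals}

A sublattice $F\subseteq E$ is an \emph{$a$-subspace} if every principal ideal of $E$ has a generator in $F$. In that case $I\mapsto I\cap F$ is an isomorphism from $\Id(E)$ onto $\Id(F)$. Vector lattices without proper $a$-subspaces were studied by Anderson, Bixler, and Conrad \cite{ABC}. We claim no novelty for the next result, but include a proof.

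\begin{proposition}\label{P:a-subspace}
A vector lattice $E$ is prime Artinian if and only if it has no proper $a$-subspace.
\end{proposition}

\begin{proof}
Let $E$ be prime Artinian, let $F$ be an $a$-subspace, and suppose $u\in E\setminus F$. By Zorn's lemma there is an ideal $P$ maximal subject to $u\notin F+P$. We claim that $P$ is prime. Otherwise $P=I\cap J$ for strictly larger ideals $I$ and $J$, and there are $f,g\in F$ with $u-f\in I$ and $u-g\in J$. Then
\[
f-g\in(I+J)\cap F=(I\cap F)+(J\cap F),
\]
say $f-g=i+j$. The vector $h:=f-i=g+j\in F$ satisfies $u-h\in I\cap J=P$, which is impossible. So $P$ is prime, and by the chain condition there is a smallest ideal $I\supsetneq P$. Write $u=f+v$ with $f\in F$ and $v\in I\setminus P$, and choose $w\in F$ with $I_w=I_v$. Since $P$ is a value of both $v$ and $w$, we have $v\in\R w+P$. This gives the contradiction $u\in F+P$.

Now let $P_1\supsetneq P_2\supsetneq\cdots$ be prime ideals with intersection $P$, and pick $g_n\in P_n\setminus P_{n+1}$. These vectors are linearly independent modulo $P$, so there is a linear functional $\theta$ vanishing on $P$ with $\theta(g_n)=1$ for all $n$. The proper subspace $F:=\ker\theta$ is a sublattice, because $P$ contains $u^+$ or $u^-$ for each $u$. Given $u\in E_+\setminus P$, choose $n$ with $u\notin P_n$. Then $w:=(\theta(u)g_n\wedge\frac12u)\vee(-\frac12u)$ is congruent to $\theta(u)g_n$ modulo $P$. Hence $u-w\in F$ and $\frac12u\le u-w\le\frac32u$, so $F$ is an $a$-subspace.
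\end{proof}

\section{Lexicographically ordered locally constant functions}

Let $X$ be a forest. As in \cite{KRW}, $\R^X_{\lex}$ is the space of functions $f\colon X\to\R$ for which $\supp(f):=\{x\colon f(x)\neq0\}$ is well-founded, and $m(f)$ is the set of minimal elements of $\supp(f)$. We write $m_+(f):=\{x\in m(f)\colon f(x)>0\}$, and $f\ge0$ means that $m_+(f)=m(f)$. By \cite[Theorem~4.4]{KRW} and the discussion following it, $\R^X_{\lex}$ is a vector lattice with
\begin{equation}\label{E:positive part}
f^+=f\cdot\one_{\ua m_+(f)},
\end{equation}
and the functions supported on a given upper set form an ideal.

\begin{definition}
A \emph{Boolean forest} is a forest $X$ with a Hausdorff topology such that the compact open antichains form a base and $\ua K$ is clopen for every compact open antichain $K$. We denote by $\Lex(X)$ the space of locally constant real functions on $X$ with compact support.
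\end{definition}

Every discrete forest $Y$ is Boolean, and then $\Lex(Y)$ is the space of finitely supported functions considered in \cite{KRW}. If $K$ is a locally compact zero-dimensional Hausdorff space, ordered as an antichain, then $K$ and $K\times Y$ are Boolean forests as well.

\begin{proposition}\label{P:Boolean}
If $X$ is a Boolean forest, then $\Lex(X)$ is a sublattice of $\R^X_{\lex}$ whose space of values is isomorphic to $X$. Conversely, every Hausdorff space of values is a Boolean forest.
\end{proposition}

\begin{proof}
The support of $f\in\Lex(X)$ is a union of compact open antichains $K_1,\dots,K_n$. It therefore meets every chain in a finite set, so $f\in\R^X_{\lex}$. The antichains $m(f)=\supp(f)\setminus\bigcup_i(\ua K_i\setminus K_i)$ and $m_+(f)$ are compact and open, so $f^+\in\Lex(X)$ by \eqref{E:positive part}. The same formula shows that the ideal $P_x$ of functions in $\Lex(X)$ vanishing on $\da x$ contains $f^+$ or $f^-$, so it is prime.

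Let $K$ be a compact open antichain. If $f\in\Lex(X)$ is supported on $\ua K$ and $|f(x)|<\lambda$ for all $x\in K$, then $\pm f\le\lambda\one_K$. Hence $I_{\one_K}$ consists of the functions supported on $\ua K$, and those that vanish on $K$ lie in all its maximal ideals. Restriction to $K$ is a lattice homomorphism from $I_{\one_K}$ onto the locally constant functions on $K$, whose maximal ideals are the kernels of the point evaluations. So the values of $\one_K$ are the ideals $P_x$ with $x\in K$. As $f$ has finite range, it generates the same ideal as $\one_{m(f)}$, so its values are the $P_x$ with $x\in m(f)$. If $x\not\le y$, then a small enough compact open antichain $K\ni x$ misses $\da y$, and $\one_K\in P_y\setminus P_x$. Thus $x\mapsto P_x$ is an order isomorphism onto the space of values. It maps $m(f)$ onto $V(f)$, so it is a homeomorphism.

Conversely, let $X(E)$ be Hausdorff. By Lemma~\ref{L:Hausdorff}, the points of $V(e)$ are separated by continuous functions with finite range, so $V(e)$ is zero-dimensional and the compact open antichains form a base. By Lemma~\ref{L:component}, each of them is a finite union of sets $V(u)$, and the sets $\ua V(u)$ are clopen.
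\end{proof}

\section{Representing vector lattices on their values}

The following lemma of Banaschewski \cite{Banaschewski} takes the place of the compatible local projections in \cite[Section~6]{KRW}.

\begin{lemma}\label{L:complements}
To each subspace $A$ of a vector space $E$ one can assign a subspace $\beta(A)$ with $E=A\oplus\beta(A)$, in such a way that $A\subseteq B$ implies $\beta(B)\subseteq\beta(A)$.
\end{lemma}

\begin{proof}
Well-order a basis of $E$, and let $\beta(A)$ be spanned by the basis vectors $b$ with $b\notin A+\spn\{b'\colon b'<b\}$. This reverses inclusions. By transfinite induction every basis vector lies in $A+\beta(A)$. Considering the largest basis vector in a linear combination shows that $A\cap\beta(A)=\{0\}$.
\end{proof}

\begin{theorem}\label{T:embedding}
Suppose that $X=X(E)$ is paracompact and Hausdorff. Then there is an injective lattice homomorphism $T\colon E\to\R^X_{\lex}$ whose range contains $\Lex(X)$ as an $a$-subspace.
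\end{theorem}

\begin{proof}
A locally compact paracompact Hausdorff space is a disjoint union of clopen Lindel\"of subspaces, see \cite[Theorem~5.1.27]{Engelking}. Each of these is a countable disjoint union of clopen subsets of sets $V(e)$. By Lemma~\ref{L:component} there is therefore a partition $X=\bigsqcup_iV(e_i)$ with $e_i>0$. For $x\in V(e_i)$ put $w_x:=e_i$, and define $\varphi_x(u):=(u/w_x)(x)$ for $u\in Q_x^*$.

For every $f\in\Lex(X)$ there is a vector $jf\in E$ such that
\begin{equation}\label{E:j}
jf\equiv\sum_{x\le y}f(x)w_x\pmod{Q_y}\qquad(y\in X),
\end{equation}
where the sums are finite. Indeed, for $f=\one_K$ with $K$ clopen in $V(e_i)$ we can take $(e_i)_K$, and these functions span $\Lex(X)$. The congruences determine $jf$, so $j$ is linear; let $L$ be its range. They also give $m(f)\subseteq V(jf)\subseteq\ua m(f)$, so $V(jf)=m(f)$.

Suppose $jf\in Q_y^*$. Then no $x<y$ belongs to $V(jf)=m(f)$, so $f$ vanishes strictly below $y$, and $\varphi_y(jf)=f(y)$ by \eqref{E:j}. Consequently
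\[
\psi_y(v+jf+b):=\varphi_y(v)+f(y)\qquad\big(v\in Q_y^*,\ f\in\Lex(X),\ b\in\beta(Q_y^*+L)\big)
\]
is a well-defined linear functional on $E$. Put $(Tu)(y):=\psi_y(u)$, so that $Tjf=f$.

We claim that $\supp(Tu)$ is well-founded. Let $x_1>x_2>\cdots$ in $X$. The ideal $J:=\bigcup_nQ_{x_n}$ contains every $Q_{x_n}^*$. Write $u=v+jf+b$ with $v\in J$ and $b\in\beta(J+L)$. Then $b\in\beta(Q_{x_n}^*+L)$ for all $n$, while $v\in Q_{x_n}$ and $f(x_n)=0$ for large $n$. So $(Tu)(x_n)=0$ for large $n$, which proves the claim.

The function $Tu$ vanishes outside $\ua V(u)$, and at $x\in V(u)$ it equals $\varphi_x(u)\ne0$. Hence $m(Tu)=V(u)$, and $T$ is injective and positive. The upper sets $\ua V(u^+)$ and $\ua V(u^-)$ are disjoint because values are prime. So $T(u^+)\wedge T(u^-)=0$, and $T$ is a lattice homomorphism. Finally, $j\one_{V(u)}$ has the same values as $u$, so it generates $I_u$. Thus the sublattice $\Lex(X)$ is an $a$-subspace of $T(E)$.
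\end{proof}

This yields the following characterizations.

\begin{theorem}\label{T:representation}
Let $E$ be a vector lattice.
\begin{enumerate}
\item $X(E)$ is paracompact and Hausdorff if and only if, for some paracompact Boolean forest $X$, the space $E$ is isomorphic to a sublattice of $\R^X_{\lex}$ containing $\Lex(X)$ as an $a$-subspace.
\item $E$ is prime Artinian with $X(E)$ paracompact and Hausdorff if and only if $E\cong\Lex(X)$ for some reverse well-founded paracompact Boolean forest $X$.
\end{enumerate}
In both cases $X$ is necessarily isomorphic to $X(E)$.
\end{theorem}

\begin{proof}
If $\Lex(X)$ is an $a$-subspace of $E$, then $X(E)\cong X$ by Proposition~\ref{P:Boolean}. Together with Lemma~\ref{L:chain} this gives the last statement and the sufficiency in $(i)$ and $(ii)$. The necessity in $(i)$ is Theorem~\ref{T:embedding}, and for $(ii)$ we also apply Proposition~\ref{P:a-subspace} and Lemma~\ref{L:chain}.
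\end{proof}

\subsection{Uniformly complete vector lattices}

We call $E$ \emph{uniformly complete} if for each $e>0$ the ideal $I_e$ is complete for the seminorm \eqref{E:norm}. Limits need not be unique when $E$ is not Archimedean. Equivalently, $u\mapsto u/e$ maps $I_e$ onto $C(V(e))$ for each $e>0$.

\begin{proposition}\label{P:dichotomy}
If $X(E)$ is discrete, then $E$ is uniformly complete. If $E$ is uniformly complete and $X(E)$ is not discrete, then $E$ has a chain of prime ideals that is order isomorphic to $\R$.
\end{proposition}

\begin{proof}
If $X(E)$ is discrete, then every $C(V(e))$ is finite-dimensional, which gives the first statement. Otherwise some $V(e)$ is infinite, so it contains a sequence of disjoint nonempty open sets. By Urysohn's lemma there are $g\in C(V(e))_+$ and $x_n\in V(e)$ with $0<g(x_n)\to0$. Let $\U$ be a free ultrafilter on $\N$, and for $r>0$ put
\[
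P_r:=\Big\{u\in I_e\colon \lim_{\U}\,(u/e)(x_n)\,g(x_n)^{-r}=0\Big\}.
\]
These proper ideals of $I_e$ decrease with $r$. They are prime, since one of any two disjoint functions vanishes at $x_n$ for $\U$-almost all $n$. By uniform completeness there is a $u$ with $u/e=g^r$, and $u\in P_s\setminus P_r$ for $s<r$. The corresponding prime ideals of $E$ form the required chain.
\end{proof}

If $X$ is a discrete forest and $E$ is a sublattice of $\R^X_{\lex}$ containing $\Lex(X)$ in which every $m(f)$ is finite, then $f$ and $\one_{m(f)}$ generate the same ideal. So $\Lex(X)$ is an $a$-subspace of $E$, and the values of $E$ are
\begin{equation}\label{E:values}
Q_x=\{f\in E\colon f=0\text{ on }\da x\}\qquad(x\in X).
\end{equation}

\begin{theorem}\label{T:uc}
Let $E$ be a vector lattice.
\begin{enumerate}
\item $E$ is uniformly complete and prime Artinian if and only if $E\cong\Lex(X)$ for some reverse well-founded discrete forest $X$.
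\item $E$ is uniformly complete and prime Noetherian if and only if, for some well-founded discrete forest $X$, it is isomorphic to a sublattice of $\R^X_{\lex}$ containing $\Lex(X)$ in which every $m(f)$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
If $E$ is uniformly complete and satisfies either chain condition, then $X(E)$ is discrete by Proposition~\ref{P:dichotomy}. Now apply Theorems~\ref{T:embedding} and~\ref{T:representation} and Lemma~\ref{L:chain}, noting that $m(Tu)=V(u)$ is finite. Conversely, the spaces described have the discrete space of values $X$, so Proposition~\ref{P:dichotomy} and Lemma~\ref{L:chain} apply again.
\end{proof}

\begin{remark}
In an Artinian or Noetherian vector lattice every $V(e)$ is finite by \cite[Propositions~3.6 and~3.10]{KRW}, so these spaces are uniformly complete. They correspond to the forests of finite width in Theorem~\ref{T:uc}. For discrete $X$, the space $\Lex(X)$ is Archimedean exactly when $X$ is an antichain, and then $\Lex(X)=c_{00}(X)$. This recovers \cite[Theorem~7.2]{KRW}.
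\end{remark}

\section{Recovering a vector lattice from its ideals}

Recall that $\nu(E)$ is the number of isomorphism classes of vector lattices $F$ with $\Id(F)\cong\Id(E)$; nothing else is assumed about $F$. We say that $E$ is \emph{determined by its ideals} if $\nu(E)=1$. We start with a cardinality bound. A similar bound for countable prime spectra appears in \cite{MT}.

\begin{lemma}\label{L:cardinality}
If $\kappa$ is infinite and $E$ has at most $\kappa$ principal ideals, then $|E|\le2^\kappa$ and $\nu(E)\le2^{2^\kappa}$.
\end{lemma}

\begin{proof}
Choosing one value for each nonzero principal ideal embeds $E$ in a product of at most $\kappa$ totally ordered quotients. The space of values of such a quotient is a discrete chain with at most $\kappa$ points, so by Theorem~\ref{T:embedding} the quotient has at most $2^\kappa$ elements. Hence $|E|\le2^\kappa$. Up to isomorphism there are at most $2^{2^\kappa}$ vector lattices of cardinality at most $2^\kappa$.
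\end{proof}

The transfinite construction in the next proof is the usual one for producing $a$-closures, compare \cite{Conrad66}.

\begin{theorem}\label{T:necessary}
Every vector lattice that is determined by its ideals is prime Artinian.
\end{theorem}

\begin{proof}
Suppose that $\nu(E)=1$ and that $E$ is not prime Artinian. By Proposition~\ref{P:a-subspace}, $E$ has a proper $a$-subspace $F$. Every vector lattice with the same lattice of ideals as $E$ is isomorphic to $F$, and is therefore a proper $a$-subspace of some vector lattice. Let $\kappa$ be as in Lemma~\ref{L:cardinality} and let $\lambda:=(2^\kappa)^+$. Starting from $E_0:=E$ and taking unions at limit ordinals, we obtain a strictly increasing chain $(E_\alpha)_{\alpha\le\lambda}$ of vector lattices, each containing $E$ as an $a$-subspace. Then $|E_\lambda|>2^\kappa$, contrary to Lemma~\ref{L:cardinality}.
\end{proof}

\begin{theorem}\label{T:rigid}
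Suppose that $E$ is uniformly complete, or that $X(E)$ is paracompact and Hausdorff. Then the following statements are equivalent.
\begin{enumerate}
\item $E$ is determined by its ideals.
\item $E$ is prime Artinian.
\item $E\cong\Lex(X)$ for some reverse well-founded paracompact Boolean forest $X$.
\end{enumerate}
If $E$ is uniformly complete, then the forest in $(iii)$ is discrete.
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ is Theorem~\ref{T:necessary}. The implication $(ii)\Rightarrow(iii)$ and the last statement follow from Theorems~\ref{T:representation} and~\ref{T:uc}.

$(iii)\Rightarrow(i)$: If $\Id(F)\cong\Id(E)$, then $X(F)\cong X$. So $F$ is prime Artinian by Lemma~\ref{L:chain}, and $F\cong\Lex(X)$ by Theorem~\ref{T:representation}.
\end{proof}

Noetherian vector lattices, on the other hand, attain the bound in Lemma~\ref{L:cardinality}.

\begin{theorem}\label{T:Noetherian}
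If $E$ is Noetherian and infinite-dimensional, and $\kappa:=|X(E)|$, then $\nu(E)=2^{2^\kappa}$.
\end{theorem}

\begin{proof}
By \cite[Theorem~6.10]{KRW}, the forest $X:=X(E)$ is infinite, discrete, well-founded, and of finite width. The principal ideals correspond to its finite antichains, so $\nu(E)\le2^{2^\kappa}$. For a free ultrafilter $\U$ on $X$ let
\[
E_\U:=\{f\in\R^X_{\lex}\colon\supp(f)\notin\U\}.
\]
This is a sublattice containing $\Lex(X)$ in which every $m(f)$ is finite, so $\Id(E_\U)\cong\Id(E)$.

Let $\Phi\colon E_\U\to E_{\U'}$ be an isomorphism. There is a permutation $\pi$ of $X$ such that $\Phi$ maps the value at $x$ onto the value at $\pi x$. By \eqref{E:values}, the number $(\Phi f)(\pi x)$ depends only on the restriction of $f$ to $\da x$, and $(\Phi\one_{\{x\}})(\pi x)\ne0$. Let $S\notin\U$. All functions supported on $S$ belong to $E_\U$. By well-founded recursion we can therefore choose $f(x)\in\{0,1\}$ for $x\in S$, with $f=0$ elsewhere, such that $(\Phi f)(\pi x)\neq0$ for all $x\in S$. Then $\pi(S)\subseteq\supp(\Phi f)$, so $\pi(S)\notin\U'$. It follows that $\U'=\pi(\U)$.

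Thus each isomorphism class contains $E_\U$ for at most $2^\kappa$ ultrafilters. There are $2^{2^\kappa}$ free ultrafilters on $X$ by \cite[Theorem~3.6.11]{Engelking}, which completes the proof.
\end{proof}

\section{Vector lattices with countably many principal ideals}

In this section we compute $\nu(E)$ when $E$ has countably many principal ideals. We first need an invariant that distinguishes vector lattices with the same ideals.

\subsection{Finitely generated sublattices}

\begin{lemma}\label{L:cones}
Suppose that $u/e$ has finite (countable) range for all $e>0$ and $u\in I_e$, and let $W\subseteq E$ be a finite-dimensional subspace. Then there are only finitely (countably) many sets $W_P:=\{w\in W\colon w\ge0\text{ modulo }P\}$ with $P$ prime.
\end{lemma}

\begin{proof}
We use induction on $\dim W$. Let $w_1,\dots,w_m$ be a basis and $e:=\sum_i|w_i|$. If $e\in P$, then $W_P=W$. Otherwise $P\subseteq Q_x$ for some $x\in V(e)$. The functional $\varphi(w):=(w/e)(x)$ on $W$ is nonzero, and there are finitely (countably) many possibilities for it. Since $W_P=\{w\in W\colon\varphi(w)>0\}\cup(\ker\varphi)_P$, the induction hypothesis gives the result.
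\end{proof}

\begin{corollary}\label{C:locally finite}
The space $X(E)$ is Hausdorff if and only if every finitely generated sublattice of $E$ is finite-dimensional.
\end{corollary}

\begin{proof}
Let $X(E)$ be Hausdorff and let $G$ be the sublattice generated by a finite-dimensional subspace $W$. Modulo a prime ideal $P$, each lattice-linear expression in vectors of $W$ reduces to a vector of $W$, in a way that depends only on $W_P$. So $G\cap P$ has finite codimension in $G$ and depends only on $W_P$. By Lemmas~\ref{L:Hausdorff} and~\ref{L:cones} there are finitely many subspaces $G\cap P$. Their intersection is zero, so $G$ is finite-dimensional.

Conversely, the vectors $u-ce$, with $c$ in the range of $u/e$, generate distinct ideals. If $u$ and $e$ lie in a finite-dimensional sublattice, this range is therefore finite.
\end{proof}

\begin{lemma}\label{L:field}
Let $E$ be prime Artinian with countably many principal ideals. Then $E$ is countably generated, and there is a countable field $k\subseteq\R$ such that for all $e>0$ and $u\in I_e$ the range of $u/e$ lies in a finitely generated extension of $k$.
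\end{lemma}

\begin{proof}
Let $w_1,w_2,\ldots$ include a generator of each principal ideal. They generate an $a$-subspace, which is $E$ by Proposition~\ref{P:a-subspace}. As in the preceding proof, every $u/e$ has countable range. By Lemma~\ref{L:cones}, there are only countably many subspaces
\[
N_{m,P}:=\Big\{\lambda\in\R^m\colon\sum_{i\le m}\lambda_iw_i\in P\Big\}\qquad(m\in\N,\ P\text{ prime}).
\]
So all of them are defined by linear equations over one countable field $k$.

Write $u$ and $e$ as lattice-linear expressions in $w_1,\dots,w_m$ with scalars from a finite set $C$. Let $x\in V(e)$ and $c:=(u/e)(x)$. Modulo $Q_x$ we have $u\equiv\sum_i\lambda_iw_i$ and $e\equiv\sum_i\mu_iw_i$ for some $\lambda,\mu\in\Q(C)^m$. Then $\lambda-c\mu\in N_{m,Q_x}$ and $\mu\notin N_{m,Q_x}$. Choose a linear form $\ell$ with coefficients in $k$ that vanishes on $N_{m,Q_x}$ but not at $\mu$. We obtain $c=\ell(\lambda)/\ell(\mu)\in k(C)$.
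\end{proof}

\subsection{Perturbing a vector lattice at a prime ideal}

Let $\widetilde E$ be the quotient of $E^\N$ by the ideal of eventually zero sequences, and identify $E$ with the constant sequences. Fix a prime ideal $P$ and put $U:=E_+\setminus P$. This set is closed under finite infima and strictly positive multiples. We call $s=(s_n)\in\widetilde E$ \emph{$P$-Cauchy} if for every $u\in U$ we have $|s_n-s_m|\le u$ in $E$ for all large $n$ and $m$. We call it \emph{$P$-null} if for every $u\in U$ we have $|s_n|\le u$ modulo $P$ for all large $n$. Both conditions define subspaces of $\widetilde E$, and the $P$-null vectors of $E$ are those of $P$.

\begin{lemma}\label{L:perturbation}
Let $F\subseteq\widetilde E$ be a subspace of $P$-Cauchy elements such that
\begin{enumerate}
\item the set of $P$-null elements of $F$ is $P$;
\item for all $h\in E$ and $u\in U$ there is an $s\in F$ with $|s-h|\le u$.
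\end{enumerate}
Then $F$ is a sublattice of $\widetilde E$ and $\Id(F)\cong\Id(E)$.
\end{lemma}

\begin{proof}
Let $s\in F\setminus P$. Since $s$ is $P$-Cauchy and not $P$-null, there are $u\in U$ and $M\in\N$ such that $|s_M|>2u$ modulo $P$ and $|s_n-s_M|\le u$ for $n\ge M$. Replacing $s$ by $-s$ if necessary, assume $s_M>2u$ modulo $P$. Then $v:=(s_M-u)^+\in U$, and $s_n^+\ge v$ for $n\ge M$. Choose $N\ge M$ such that $r:=s-s_N$ satisfies $|r|\le\frac12v\le\frac12s_N^+$. In the decomposition $s=(s_N^++r)-s_N^-$, the first term lies between $\frac12s_N^+$ and $\frac32s_N^+$, so the two terms are positive and disjoint. Hence $s^-=s_N^-$, which belongs to $P$ because $s_N^+\notin P$. Therefore $|s|=s+2s^-\in F$ and $\frac12|s_N|\le|s|\le\frac32|s_N|$.

So $F$ is a sublattice, and each of its elements generates the same ideal of $\widetilde E$ as some element of $E$. Conversely, $P\subseteq F$, and for $u\in U$ there is an $s\in F$ with $|s-u|\le\frac12u$. Thus $E$ and $F$ have isomorphic posets of principal ideals.
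\end{proof}

If $E$ has countably many principal ideals, then there is a decreasing sequence $(u_n)$ in $U$ such that every $u\in U$ dominates some $u_n$; we call such a sequence \emph{coinitial}. Indeed, let $v_1,v_2,\ldots\in U$ generate the principal ideals not contained in $P$, and take $u_n:=\frac1n(v_1\wedge\dots\wedge v_n)$. If $0\le z_n\le2^{-n}u_n$ and $(\lambda_n)$ is bounded, then the partial sums of $\sum_n\lambda_nz_n$ form a $P$-Cauchy sequence.

\begin{proposition}\label{P:continuum}
Let $E$ be prime Artinian with countably many principal ideals. If $X(E)$ is not Hausdorff, then $\nu(E)=\cc$.
\end{proposition}

\begin{proof}
Let $\Id(G)\cong\Id(E)$. Then $G$ is countably generated by Lemma~\ref{L:field}, and it embeds in a countable product of totally ordered quotients. By Theorem~\ref{T:representation}, each of these is $\Lex(Y)$ for a countable discrete chain $Y$, so it embeds in $\Lex(\Q)$, where $\Q$ is discrete. The space $\Lex(\Q)^\N$ has cardinality $\cc$, so it has at most $\cc$ countably generated sublattices. Hence $\nu(E)\le\cc$.

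By Lemma~\ref{L:Hausdorff}, some $g/e$ has infinite range. After subtracting a multiple of $e$ from $g$, there are $x_n\in V(e)$ such that the numbers $a_n:=(g/e)(x_n)$ are distinct, nonzero, and tend to $0$. As there are countably many principal ideals, we may pass to a diagonal subsequence such that each $h\in E$ lies in $Q_{x_n}$ either for all large $n$ or for only finitely many $n$. Then
\[
P:=\{h\in E\colon h\in Q_{x_n}\text{ for all large }n\}
\]
is a prime ideal, which does not change on passing to further subsequences. The vectors $e$ and $g$ are linearly independent modulo $P$, because the $a_n$ are distinct. So there is a linear functional $\theta$ on $E$ that vanishes on $P+\R e$ and has $\theta(g)=1$.

Let $(u_n)$ be coinitial in $U$ with $u_1\le e$. Passing to a subsequence of $(x_n)$, we may assume $u_n\notin Q_{x_n}$. Put $\delta_n:=\inf_{m\ne n}|a_m-a_n|>0$ and
\[
z_n:=2^{-n}u_n\wedge(\delta_ne-|g-a_ne|)^+.
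\]
Then $d_n:=(z_n/e)(x_n)>0$ and $(z_n/e)(x_m)=0$ for $m\ne n$. In particular, $z_n\in P$. Given numbers $\eps_n\in[0,1]$, let $s=(s_N)$ be the sequence of partial sums of $\sum_n\eps_nz_n$, and define
\[
F:=\{h+\theta(h)s\colon h\in E\}\subseteq\widetilde E.
\]
All terms of $h+\theta(h)s$ are congruent to $h$ modulo $P$, which gives condition $(i)$ of Lemma~\ref{L:perturbation}. Since $\theta(s_N)=0$, the space $F$ contains $h+\theta(h)(s-s_N)$ for every $N$, which gives condition $(ii)$. So $F$ is a vector lattice with $\Id(F)\cong\Id(E)$.

We have $e\in F$, and $g+s$ lies in the ideal of $F$ generated by $e$. For $t$ in this ideal, $(t_N/e)(x_n)$ is eventually constant in $N$, and its eventual value is a lattice homomorphism in $t$. It maps $e$ to $1$ and $g+s$ to $b_n:=a_n+\eps_nd_n$. Hence the range of $(g+s)/e$, computed in $F$, contains every $b_n$.

Write a transcendence basis of $\R$ over $\Q$ as $(\tau_{\alpha,n})_{\alpha<\cc,\,n\in\N}$. For each $\alpha$, choose the $\eps_n$ such that $b_n$ is a nonzero rational multiple of $\tau_{\alpha,n}$, and call the resulting vector lattice $F_\alpha$. Fix $G$ as above, with the field $k$ of Lemma~\ref{L:field}. The elements of $k$ are algebraic over countably many members of the basis. So for all but countably many $\alpha$ the numbers $\tau_{\alpha,n}$, $n\in\N$, are algebraically independent over $k$, and then $F_\alpha\not\cong G$. Thus the $F_\alpha$ fall into $\cc$ isomorphism classes.
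\end{proof}

\begin{proposition}\label{P:many}
If $E$ has countably many principal ideals and is not prime Artinian, then $\nu(E)=2^\cc$.
\end{proposition}

\begin{proof}
Lemma~\ref{L:cardinality} gives $\nu(E)\le2^\cc$. Replacing $E$ by an $a$-subspace, we may assume that it is countably generated. Let $P_1\supsetneq P_2\supsetneq\cdots$ be prime ideals with intersection $P$, and let $(u_n)$ be coinitial in $U$. Every $P_k$ meets $U$. So we can recursively choose a decreasing sequence $(g_n)$ in $U$ such that $g_n\le2^{-n}u_n$ and such that $g_{n+1}$ lies in some $P_k$ that omits $g_n$.

For $\lambda\in\ell^\infty$, let $s^\lambda$ be the $P$-Cauchy sequence of partial sums of $\sum_n\lambda_ng_n$. If $\lambda_n$ is the first nonzero term of $\lambda$, then $|s^\lambda_N|>\frac12|\lambda_n|g_n$ modulo $P$ for $N\ge n$. So $s^\lambda$ is $P$-null only for $\lambda=0$. Let $A$ be the space of those $\lambda$ for which $s^\lambda-h$ is $P$-null for some $h\in E$. Then $\lambda\mapsto h+P$ is a well-defined linear injection of $A$ into $E/P$. The latter is totally ordered and countably generated, so it has countable dimension. Hence a complement $B$ of $A$ in $\ell^\infty$ has dimension $\cc$. For each of the $2^\cc$ subspaces $S\subseteq B$, Lemma~\ref{L:perturbation} shows that
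\[
F_S:=E+\{s^\lambda\colon\lambda\in S\}
\]
is a vector lattice with $\Id(F_S)\cong\Id(E)$.

We claim that $\lambda\in B$ belongs to $S$ if and only if there is a $t\in F_S$ such that
\begin{equation}\label{E:limit}
\text{for every $u\in U$ we have }(|t-s^\lambda_n|-u)^+\in P\text{ for all large }n.
\end{equation}
If $\lambda\in S$, take $t=s^\lambda$. Conversely, let $t=h+s^\mu$ with $\mu\in S$ satisfy \eqref{E:limit}, and let $u\in U$. For large $n$ we have $|t-t_n|\le u$, so $(|t_n-s_n^\lambda|-2u)^+\le(|t-s_n^\lambda|-u)^+\in P$. Thus $t-s^\lambda$ is $P$-null, and $\lambda-\mu\in A\cap B=\{0\}$. This proves the claim.

Fix $G$ with $\Id(G)\cong\Id(E)$. If $\Phi\colon F_S\to G$ is an isomorphism, then by the claim $S$ is determined by the restriction of $\Phi$ to $E$. Since $E$ is countably generated and $|G|\le\cc$, there are at most $\cc$ such restrictions. So each isomorphism class contains $F_S$ for at most $\cc$ subspaces $S$, and there are $2^\cc$ classes.
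\end{proof}

Putting these results together, we arrive at the trichotomy.

\begin{theorem}\label{T:trichotomy}
Let $E$ be a vector lattice with countably many principal ideals.
\begin{enumerate}
\item If $E$ is prime Artinian and $X(E)$ is Hausdorff, then $E\cong\Lex(X(E))$ and $\nu(E)=1$.
\item If $E$ is prime Artinian and $X(E)$ is not Hausdorff, then $\nu(E)=\cc$.
\item If $E$ is not prime Artinian, then $\nu(E)=2^\cc$.
\end{enumerate}
In particular, $E$ is determined by its ideals if and only if it is prime Artinian and all its finitely generated sublattices are finite-dimensional.
\end{theorem}

\begin{proof}
In case $(i)$ the space $X(E)$ is locally compact, Hausdorff, and second countable. It is therefore paracompact, and Theorems~\ref{T:representation} and~\ref{T:rigid} apply. The remaining statements follow from Propositions~\ref{P:continuum} and~\ref{P:many} and Corollary~\ref{C:locally finite}.
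\end{proof}

As an illustration, consider the lattices $R_S(K)$ of \cite[Section~7.1]{KRW}, where $\emptyset\ne S\subseteq\Q_{>0}$. They consist of the functions on a positive null sequence with its limit that, near $0$, are linear combinations of $1$ and the powers $t^s$ with $s\in S$. A principal ideal is determined by a finite or cofinite zero set and a leading exponent, and $t^s/\one$ has infinite range. So $\nu(R_S(K))=\cc$ in the prime Artinian case, that is, if $S$ is reverse well-ordered, and $\nu(R_S(K))=2^\cc$ otherwise.

\section{The role of paracompactness}

In both examples below, the space of values is a Hausdorff antichain, so the vector lattices are prime Artinian. The first shows that paracompactness cannot be omitted from Theorem~\ref{T:rigid}. Examples of this kind go back to Bernau \cite{Bernau}.

\begin{example}
Let $(A_w)_w$ be a family of infinite subsets of $\N$ with pairwise finite intersections, indexed by the $\cc$ strictly positive sequences $w$. Put $v_w(n):=nw(n)\one_{A_w}(n)$, and consider the sublattices
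\[
E_0:=c_{00}+\spn\{\one_{A_w}\colon w\},\qquad E_1:=c_{00}+\spn\{v_w\colon w\}
\]
of the coordinatewise ordered space $\R^\N$. In each of them $I_u\subseteq I_v$ if and only if $\supp(u)\subseteq\supp(v)$, and the same supports occur in both. So $\Id(E_0)\cong\Id(E_1)$. The space $E_0$ is spanned by indicator functions, and any two of its indicator functions outside a prime ideal are congruent modulo that ideal. Hence $X(E_0)$ is an antichain, and it is Hausdorff by Corollary~\ref{C:locally finite}.

An isomorphism $E_0\to E_1$ would preserve atoms, and so have the form $f\mapsto w\cdot(f\circ\pi)$ for a permutation $\pi$ and a strictly positive sequence $w$. Then $v_w/w$ would have finite range, which it does not. Thus $\nu(E_0)>1$.
\end{example}

The second example shows that paracompactness is not necessary. The argument is in the spirit of the vanishing results for the cohomology of uncountable locally finite groups, see \cite{Holt}.

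\begin{proposition}
Let $\kappa\ge\aleph_2$ and let $X:=\{0,1\}^\kappa\setminus\{0\}$, ordered as an antichain. Then $X$ is not paracompact, but $\Lex(X)$ is determined by its ideals.
\end{proposition}

\begin{proof}
Disjoint families of nonempty open sets in $X$ are countable. If $X$ were paracompact, it would therefore be $\sigma$-compact, whereas $\{0\}$ is not a $G_\delta$-set in $\{0,1\}^\kappa$.

Put $U_\alpha:=\{x\colon x_\alpha=1\}$ and $U_S:=\bigcup_{\alpha\in S}U_\alpha$. We first claim that for uncountable $S\subseteq\kappa$, every locally constant function $d$ on $U_S$ has a locally constant extension to $\{0,1\}^\kappa$. Call a coordinate essential if $d$ separates two points of $U_S$ that differ only in that coordinate. By local constancy, for all but finitely many $\alpha$ the two points can be taken in $U_\alpha$. On each compact set $U_\alpha$ with $\alpha\in S$, the function $d$ depends on finitely many coordinates. As $S$ is uncountable, the set $C$ of essential coordinates is therefore finite. On $U_\alpha$ with $\alpha\in S\setminus C$, the function $d$ is a function of $x|_C$. Comparison on $U_\alpha\cap U_\beta$ shows that this function is independent of $\alpha$. Since $U_{S\setminus C}$ is dense, the claim follows.

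Now let $F$ be a vector lattice with $X(F)=X$. All its values are maximal ideals, so $V(u+v)=V(u)\cup V(v)$ for $u,v\ge0$. By Lemma~\ref{L:component}, every compact open set is of the form $V(u)$; choose $e_\alpha>0$ with $V(e_\alpha)=U_\alpha$. For $u\in F$ the function $u/e_\alpha$ on $U_\alpha$ is the quotient of $u/e$ and $e_\alpha/e$, where $e:=e_\alpha+|u|$. It is thus locally constant by Lemma~\ref{L:Hausdorff}. Put $c_{\alpha\beta}:=\log(e_\alpha/e_\beta)$ on $U_\alpha\cap U_\beta$. A \emph{solution on $S\subseteq\kappa$} is a family of locally constant functions $b_\alpha$ on $U_\alpha$, $\alpha\in S$, with $b_\alpha-b_\beta=c_{\alpha\beta}$ for all $\alpha,\beta\in S$.

There is a solution on every $S$ of cardinality $\aleph_1$. Indeed, enlarging $S$ without changing its cardinality, we may assume that for $\alpha,\beta\in S$ the function $c_{\alpha\beta}$ depends only on coordinates in $S$. Pick $\gamma\in\kappa\setminus S$, and let $x'$ be $x$ with the coordinate $\gamma$ set to $1$. Then $b_\alpha(x):=c_{\alpha\gamma}(x')$ is a solution. Fix a solution $b^0$ on a set $S_0$ of cardinality $\aleph_1$. If $b$ is a solution on $S\supseteq S_0$, then the differences $b_\alpha-b^0_\alpha$, $\alpha\in S_0$, define one locally constant function on $U_{S_0}$. Subtracting its extension from $b$ gives a solution on $S$ that extends $b^0$. There is only one such solution, because $U_{S_0}$ is dense. So these solutions combine to a solution on $\kappa$.

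For $u\in F$, the functions $\exp(b_\alpha)\cdot u/e_\alpha$ now agree on overlaps and define an element of $\Lex(X)$ with support $V(u)$. This embeds $F$ in $\Lex(X)$ as an $a$-subspace, so $F\cong\Lex(X)$ by Proposition~\ref{P:a-subspace}.
\end{proof}

\end{document}
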